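# Exhaustive Search Is Almost Optimal for Automata Minimization

Claude

*Autonomous unpublished manuscript*

## Abstract

Assuming the Exponential Time Hypothesis (ETH), we determine the time needed to minimize nondeterministic automata, up to a logarithmic factor in the exponent. For Büchi automata with $n$ states, language inclusion takes time $2^{O(n\log n)}$, while exhaustive search for a minimal automaton takes time $2^{O(n^2)}$. We show that this gap is inherent. Over a binary alphabet, even deciding whether an automaton is minimal is impossible in time $2^{o(n^2/\log n)}$.

Exhaustive search is also almost optimal for partial minimization. Telling a minimal automaton from one that can be reduced to $k=k(n)$ states is impossible in time $2^{o(n+k^2/\log k)}$, for $k$ ranging from a constant to $n-1$. Thus a procedure that is as fast as an inclusion test cannot guarantee to remove *a single state*, even if $\sqrt n\log^2 n$ states would suffice.

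The lower bounds hold for finite and for infinite words. The reduction is elementary and does not use the PCP theorem.

## 1. Introduction

Verification tools and decision procedures build large nondeterministic automata and must keep them small. Exact minimization has been studied since Kameda and Weiner [15] and is PSPACE-complete [14]. Practical methods therefore settle for partial minimization, usually by simulation quotients [6]. Clemente and Mayr [5] obtained much stronger reductions by also pruning transitions. Their rules are justified by trace inclusions, which are PSPACE-complete too, and which they approximate by lookahead simulations.

This approach treats inclusion as the bottleneck of minimization. It is natural to ask how well one could minimize if inclusion tests were free. PSPACE-completeness gives no answer, since it does not distinguish the two problems. Their known algorithms are far apart, however. Inclusion takes time $2^{O(n)}$ on finite words and $2^{O(n\log n)}$ on infinite words [18], while there are $2^{\Theta(k^2)}$ candidate automata with $k$ states.

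Earlier lower bounds do not explain this difference. Unless P = PSPACE, the minimal size cannot be approximated within a factor $o(n)$ in polynomial time [8]. Approximation remains hard for deterministic inputs [3, 9]. Under ETH, universality cannot be decided in time $2^{o(n)}$ [7], and minimization inherits this bound. ETH also yields trade-offs between time and approximation ratio for regular expressions without star [11]. For biclique cover, and thus for automata over unbounded alphabets, it yields a doubly exponential bound in the target size [4], on inputs that are exponentially larger than the target. To our knowledge, no lower bound beyond $2^{\Omega(n)}$ was known for minimization over a fixed alphabet.

We prove the following for automata over two letters, assuming ETH.

1. **Exact minimization.** Minimality cannot be decided in time $2^{o(n^2/\log n)}$. Thus minimization is strictly harder than inclusion.

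2. **The whole trade-off.** Minimal automata cannot be told from automata that are reducible to $k(n)$ states in time $2^{o(n+k^2/\log k)}$ (Theorem 6.2). For every fixed $0\le\alpha<1/2$, the time needed for approximation ratio $n^\alpha$ is therefore $2^{n^{2-2\alpha\pm o(1)}}$.

3. **Limits of reduction procedures.** In time $2^{O(n\log n)}$ one can exactly minimize all automata whose optimum is at most $\sqrt{n\log n}$. If the optimum may be as large as $\sqrt n\log^2 n$, then no procedure with this running time can guarantee any reduction. This includes quotienting and pruning with exact trace inclusions.

The reduction behind these results is unconditional. It turns a 3-CNF formula with $m$ clauses into an automaton whose size can be chosen, up to a constant factor, anywhere between $\sqrt{m\log m}$ and $m^2$. If the formula is unsatisfiable, then the automaton is minimal. Otherwise, it is equivalent to an automaton with $O(\sqrt{m\log m})$ states, whose transitions store a satisfying assignment.

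We use two classical devices of Meyer and Stockmeyer [16, 19]: accepting all ill-formed words, and encoding data by residues modulo primes. Pitt and Warmuth [17] obtained polynomial gaps without PCPs for the different problem of finding an automaton consistent with a sample. Lemma 4.1 is in the spirit of the fusion method [20] and of the combinatorial gap theorem [1]. Viewing a small automaton as an observer with a few probes per step was suggested by private circuits [13].

We first work with finite words over six letters. Section 5.3 transfers the results to two letters and to Büchi automata.

## 2. Preliminaries

We write $[n]=\{1,\dots,n\}$. Logarithms have base 2.

An *automaton* $\mathcal A=(\Sigma,Q,I,F,\delta)$ has initial states $I\subseteq Q$, accepting states $F\subseteq Q$ and transitions $\delta\subseteq Q\times\Sigma\times Q$. Its size is $|\mathcal A|=|Q|$. Read as a *nondeterministic finite automaton* (NFA), it accepts a language $\mathcal L(\mathcal A)\subseteq\Sigma^*$. Read as a *Büchi automaton* (BA), it accepts the set $\mathcal L^\omega(\mathcal A)$ of infinite words that have a run from $I$ visiting $F$ infinitely often. Disjoint union is denoted by $\uplus$.

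**Minimization.** Let $\mathrm{opt}(\mathcal A)$ be the least size of an NFA for $\mathcal L(\mathcal A)$, and $\mathrm{opt}^\omega(\mathcal A)$ the least size of a BA for $\mathcal L^\omega(\mathcal A)$. An NFA or BA is *minimal* iff its size equals the respective optimum.

A *fooling set* for $L$ is a set of pairs $(u_i,v_i)$ with $u_iv_i\in L$ such that, for $i\ne j$, at least one of $u_iv_j$ and $u_jv_i$ is not in $L$. Every NFA for $L$ has at least as many states as there are pairs [2].

**The Exponential Time Hypothesis.** ETH states that, for some $\varepsilon>0$, 3-SAT with $N$ variables cannot be solved in time $O(2^{\varepsilon N})$. By the sparsification lemma [12], it implies that 3-SAT with $m$ clauses cannot be solved in time $2^{o(m)}$.

**Lookup automata.** An NFA can store a table whose size is quadratic in its number of states. The construction is well known; cf. [10].

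**Lemma 2.1.** *For every $\eta\ge1$ and $X\subseteq\{0,1\}^\eta$, the languages $X$ and $X^*$ have NFAs with $O(2^{\eta/2})$ states.*

*Proof.* Let $\eta_1=\lfloor\eta/2\rfloor$ and $\eta_2=\eta-\eta_1-1$. Take a state "$u$ was read" for every word $u$ with $|u|\le\eta_1$, and a state "$v$ remains" for every word $v$ with $|v|\le\eta_2$. Reading a bit extends $u$, or removes that bit from the front of $v$. If $|u|=\eta_1$ and $ubv\in X$ for a bit $b$, add a $b$-transition from "$u$ was read" to "$v$ remains". The initial state is "$\varepsilon$ was read" and the accepting state is "$\varepsilon$ remains". Merging these two states gives an NFA for $X^*$. ∎

## 3. Storing Assignments in Transitions

Fix a 3-CNF formula $\varphi$ with $m$ clauses, each with three not necessarily distinct literals. Fix also an integer $\mu$ with $\sqrt m\le\mu\le m^2$. We assume that $m$ exceeds a suitable absolute constant.

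We define a set of *valid* words over $\Sigma=\{0,1,\#,@,\mathtt c\}$ and divide it into *positive* and *negative* words. An NFA *separates* iff it accepts all positive words and no negative word. Its behavior on invalid words is irrelevant, because we will accept all of those with a small additional automaton. There will be two ways to separate: an expensive one, which counts modulo a number $M=\Theta(\mu)$, and a cheap one, which needs a satisfying assignment.

**Parameters.** Let $p_1<p_2<\cdots$ be the primes that are at least $\mu^{1/10}$. Let $\lambda$ be the least integer with $2^{\lambda-1}\ge3m$. Put
$$M=p_1\cdots p_{10},\qquad r=\lceil3\log M\rceil+9,\qquad D=3r+3,\qquad K=D\lambda .$$
The interval $[y,2y]$ contains $\Omega(y/\log y)$ primes. Hence $\mu\le M\le2^{10}\mu$, which gives $D=O(\log m)$ and $K=O(\log^2m)$. For the same reason,
$$m^{1/20}\le p_1<p_K\le2\mu^{1/10}\le2m^{1/5}.\tag{1}$$

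**Terms and trees.** By adding unused variables, we assume that $\varphi$ has exactly $2^{\lambda-1}$ variables. A *literal* $(v,b)$ asserts that the variable $v$ has value $b$, and we call $b$ its *sign*. It is written as a string of $\lambda$ bits. A *term* is a sequence of literals, in which variables may repeat. A term of length $D$ is thus a string of $K$ bits. For $j\in[m]$, let $g_j$ be the term of length 3 that lists the negations of the literals of clause $j$.

Two terms *clash* iff one contains a literal whose negation occurs in the other. A term may clash with itself.

A *decision tree* is a complete binary tree of depth $D$ whose inner nodes are labeled by variables. Its $2^D$ branches are terms of length $D$. Every assignment makes all literals of some branch true.

**Citations.** An *entry* is a triple $(j,i,b)$ with $j\in[m]$ and $i\in[3\lambda]$ such that $b$ is the $i$-th bit of $g_j$. It is written in binary with $\eta=\lceil\log m\rceil+\lceil\log3\lambda\rceil+1$ bits. Note that $2^\eta=O(m\log m)$. The word $\mathrm{cite}(j)$ lists the $3\lambda$ entries of clause $j$ in order, each preceded by $@$.

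**Tokens.** A *token* is an element $(i^-,i^+,y)$ of $[10]\times[10]\times(\{0\}\cup[D]^2)$. We call $i^-,i^+$ its *pointers* and $y$ its *reason*. There are $O(\log^2m)$ tokens, so by (1) we can identify them with distinct numbers in $[p_1-1]$.

We view a *block* $\mathtt c^h$ as an array of $K$ *slots*, where slot $i$ contains $h\bmod p_i$. A slot is *occupied* iff its content is not zero.

**Definition.** A word is *valid* iff it has the form $R_1\cdots R_{2^D}$ with *records*
$$R_a=\#\;t_a\;t'_a\;\mathrm{cite}(j_a)\;\mathtt c^{h_a},$$
where $t_a,t'_a$ are terms of length $D$, $j_a\in[m]$ and $h_a\ge0$, and the following conditions hold.

- **(V1)** The terms $t_1,\dots,t_{2^D}$ are the branches of a decision tree, in lexicographic order of their signs.
- **(V2)** If $t_a$ and $t'_a$ differ in their $i$-th bit, then slot $i$ of $R_a$ is occupied.
- **(V3)** Every occupied slot of $R_a$ contains a token $(i^-,i^+,y)$ such that:
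  - if $a>1$, then slot $i^-$ of $R_{a-1}$ is occupied;
  - if $a<2^D$, then slot $i^+$ of $R_{a+1}$ is occupied;
  - if $y=0$, then $t_a$ ends with $g_{j_a}$;
  - if $y=(d,d')$, then the $d$-th literal of $t_a$ is the negation of the $d'$-th literal of $t'_a$.

A valid word is *positive* iff none of its slots is occupied, and *negative* otherwise.

Intuitively, a token certifies that no satisfying assignment makes both terms of its record true. The pointers ensure that either all records have such a certificate or none has.

Let $\mathcal Z$ be the NFA that consists of a $\mathtt c$-cycle of length $M$. One of its states is initial and accepting, and has loops on $0,1,\#,@$.

**Lemma 3.1.** *The NFA $\mathcal Z$ separates. If $\varphi$ is satisfiable, then some NFA $\mathcal H$ with $O(\sqrt m)$ states separates.*

*Proof.* In a positive word, $M$ divides every $h_a$, so $\mathcal Z$ accepts. A negative word contains a token, which points to an occupied slot $i\le10$ in a neighboring record. The length of that block is not divisible by $M$, so $\mathcal Z$ rejects.

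Now let $x$ satisfy $\varphi$, and let $X\subseteq\{0,1\}^\lambda$ be the set of literals that are true under $x$. By Lemma 2.1, there is an NFA $\mathcal H$ with $O(\sqrt m)$ states for $\Sigma^*\,\#\,X^*\,@\,\Sigma^*$. It accepts a valid word iff, for some $a$, all literals of $t_at'_a$ are true under $x$.

In a positive word we have $t'_a=t_a$ for all $a$, by (V2). By (V1), $x$ makes some $t_a$ true, so $\mathcal H$ accepts. In a negative word, following the pointers shows that every record contains a token. Thus every $t_at'_a$ contains some $g_j$ or two opposite literals, so $\mathcal H$ rejects. ∎

**Lemma 3.2.** *An NFA $\mathcal U$ with $O(\sqrt{m\log m})$ states that accepts exactly the invalid words can be constructed in time polynomial in $m$.*

*Proof.* We build $\mathcal U$ as a disjoint union. One component accepts the words in which some $@$ is followed by $\eta$ bits that do not form an entry. By Lemma 2.1 it needs $O(\sqrt{m\log m})$ states.

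The other components are complements of complete deterministic automata, which we call *tests*. The first test checks the format
$$\big(\#\,\{0,1\}^{2K}\,(@\,\{0,1\}^\eta)^{3\lambda}\,\mathtt c^*\big)^+ .$$
The remaining tests need only be correct on words of this format. Each of them checks its condition in all records.

*Citations.* One test checks that the $i$-th entry of a record has second component $i$. For each bit of the first component, one test checks that the entries of a record agree on this bit.

*Signs.* One test checks that all signs of $t_1$ are 0, and that the last $t_a$ is the only one whose signs are all 1. For each $d\in[D]$, one test checks that the $d$-th sign changes from $t_a$ to $t_{a+1}$ iff the signs $d+1,\dots,D$ of $t_a$ are all 1. Thus the sign vectors count from $0$ to $2^D-1$.

*Variables.* For each $d\in[D]$ and each bit of the $d$-th variable, one test checks that $t_a$ and $t_{a+1}$ agree on this bit, unless the signs $d,\dots,D$ of $t_a$ are all 1. Thus the $d$-th variable depends only on the first $d-1$ signs. Together with the sign tests, this is (V1).

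*Slots.* For each $i\in[K]$, one test checks (V2), and one checks that slot $i$ contains zero or a token.

*Tokens.* For a fixed token, (V3) is a conjunction of $O(\lambda)$ assertions. Each says that a given slot of an adjacent record, if that record exists, is occupied, or it compares two given bits of the current record. (The bits of $g_{j_a}$ are read from the citation.) For each slot $i$, token $\tau$ and assertion of $\tau$, one test checks that the assertion holds whenever slot $i$ contains $\tau$.

A word is valid iff it passes all tests and is rejected by the first component. There are $(\log m)^{O(1)}$ tests. Each stores its position in the part of a record before the block, a constant number of bits, and the length of the current block modulo at most two of the primes. By (1), their total size is $m^{2/5}(\log m)^{O(1)}=o(\sqrt m)$. ∎

## 4. Separation Without an Assignment

We show that, if $\varphi$ is unsatisfiable, then no separating NFA is smaller than $\mathcal Z$. The first step is to find a decision tree that defeats a given automaton.

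**Lemma 4.1.** *Let $\varphi$ be unsatisfiable. Let $P$ be a set of terms of length $D$ such that no member of $P$ clashes with itself, and no $2^r$ members of $P$ clash pairwise. Then there is a decision tree in which every branch that belongs to $P$ ends with some $g_j$.*

*Proof.* Call a term of length $D$ *bad* iff it belongs to $P$ and does not end with any $g_j$. Call a shorter term $t$ *bad* iff, for every variable $v$, at least one of the extensions $t(v,0)$ and $t(v,1)$ is bad. If the empty term is not bad, we obtain the tree by choosing, at every node, a variable for which neither extension is bad.

Assume, for a contradiction, that the empty term is bad. A bad term can be extended to a bad term along any prescribed sequence of variables, up to length $D$. In particular, no bad term clashes with itself. We prove two further properties.

*(a) No bad term of length at most $D-3$ contains all literals of some $g_j$.* Otherwise, extend it to a bad term of length $D$, along a sequence that ends with the three variables of $g_j$. The result does not clash with itself, so it ends with $g_j$. Then it is not bad.

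*(b) Every bad term $t$ of length at most $D-6$ has two bad extensions by three literals that clash with each other.* For every variable $v$, choose $x_v$ such that $t(v,x_v)$ is bad. The assignment $x$ falsifies some clause $j$, so all literals of $g_j$ are true under $x$. Extend $t$ to a bad term along the three variables of $g_j$. By (a), one of the new literals has the form $(v,1-x_v)$. The second term is any bad extension of $t(v,x_v)$ by two literals.

Starting from the empty term, apply (b) to all current terms, for $r$ rounds. This is possible since $3(r-1)=D-6$. We obtain $2^r$ pairwise clashing bad terms, which we extend to bad terms of length $D$. These belong to $P$, and they are distinct because none clashes with itself. This contradicts the assumption on $P$. ∎

The second step turns an accepted positive word into an accepted negative word. Intuitively, a run of an automaton with fewer than $M$ states inspects at most nine slots of each block. Tokens can be placed in all the other slots.

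**Theorem 4.2.** *If $\varphi$ is unsatisfiable, then every separating NFA has at least $M$ states.*

*Proof.* Let $\mathcal B$ accept all positive words, with $|\mathcal B|<M$. We show that it accepts a negative word.

For $1\le\ell<M$, let $J(\ell)=\{i\in[K]: p_i\text{ divides }\ell\}$. Any ten of our primes have product at least $M$. Thus $|J(\ell)|\le9$.

Let $q,q'$ be states of $\mathcal B$ and let $1\le\ell<M$. A term $t$ of length $D$ is *pinned by* $(q,q',\ell)$ iff both of the following hold:

- $t$ labels a path from $q$ to $q'$;
- $t$ does not clash with any term of length $D$ that labels a path from $q$ to $q'$ and agrees with $t$ on the bit positions in $J(\ell)$.

Let $P$ be the set of terms pinned by some triple. No member of $P$ clashes with itself. Moreover, two terms do not clash if they are pinned by the same triple and agree on $J(\ell)$. There are fewer than $M^3$ triples, each with at most $2^9$ bit patterns on $J(\ell)$. Since $2^9M^3\le2^r$, no $2^r$ members of $P$ clash pairwise. Let $t_1,\dots,t_{2^D}$ be the branches of the tree given by Lemma 4.1, in the order required by (V1).

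*The positive word.* If $t_a$ ends with some $g_j$, let $j_a$ be such an index $j$. Otherwise let $j_a=1$. Put $h=p_1\cdots p_K$. The word with records
$$\#\;t_a\;t_a\;\mathrm{cite}(j_a)\;\mathtt c^h$$
is positive. Fix an accepting run $\pi$ of $\mathcal B$ on it. Since $h>|\mathcal B|$, the part of $\pi$ on the $a$-th block contains a cycle of some length $\ell_a$ with $1\le\ell_a<M$. Choose $i_a\in[10]\setminus J(\ell_a)$, and put $i_0=i_{2^D+1}=1$.

*Changing the second terms.* If $t_a$ ends with $g_{j_a}$, let $t'_a=t_a$ and $y_a=0$. Otherwise $t_a\notin P$. Let $q$ and $q'$ be the states of $\pi$ before and after the second copy of $t_a$. Since $t_a$ is not pinned by $(q,q',\ell_a)$, some term $t'_a$ of length $D$ labels a path from $q$ to $q'$, agrees with $t_a$ on $J(\ell_a)$, and clashes with $t_a$. Let $y_a=(d,d')$ be the positions of two opposite literals in $t_a$ and $t'_a$.

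*Changing the blocks.* The number $\ell_a$ is invertible modulo $p_i$ for every $i\in[K]\setminus J(\ell_a)$. By the Chinese remainder theorem, there is $n_a\ge0$ such that $h_a=h+n_a\ell_a$ is congruent to the token $(i_{a-1},i_{a+1},y_a)$ modulo each of these primes. In the block $\mathtt c^{h_a}$, the slots in $J(\ell_a)$ are unoccupied, and all other slots contain this token.

Consider the word $w$ with records $\#\,t_a\,t'_a\,\mathrm{cite}(j_a)\,\mathtt c^{h_a}$. We obtain an accepting run on $w$ from $\pi$, by substituting the paths for the $t'_a$ and repeating the cycles.

It remains to check that $w$ is valid. Condition (V1) is unchanged. Condition (V2) holds because $t_a$ and $t'_a$ agree on $J(\ell_a)$. Condition (V3) holds by the choice of $y_a$, and because slot $i_a$ of the $a$-th record is occupied. Since $w$ has occupied slots, it is negative. ∎

## 5. Minimal Automata

### 5.1 From separation to minimality

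The NFA $\mathcal U\uplus\mathcal Z$ accepts everything except the negative words. If $\varphi$ is satisfiable, then $\mathcal Z$ can be replaced by $\mathcal H$. If not, then $M$ states are necessary. One more letter makes the states of $\mathcal U$ necessary as well.

**Theorem 5.1.** *Given $\varphi$ and $\mu$ as in Section 3, one can construct, in time polynomial in $m$, an NFA $\mathcal A$ over six letters with nonempty language such that:*

1. *$\mu\le|\mathcal A|\le2^{10}\mu+O(\sqrt{m\log m})$;*
2. *if $\varphi$ is satisfiable, then $\mathrm{opt}(\mathcal A)=O(\sqrt{m\log m})$;*
3. *if $\varphi$ is unsatisfiable, then $\mathcal A$ is minimal.*

*Proof.* Number the states of $\mathcal U$ as $0,\dots,s_0-1$, and choose a prime $s$ with $2s_0<s\le4s_0$. Add states $s_0,\dots,s-1$, which are neither initial nor accepting. For a new letter $\mathtt e$, add an $\mathtt e$-transition from every state $q$ to $q+1\bmod s$. Call the result $\mathcal U'$, and let $\mathcal A=\mathcal U'\uplus\mathcal Z$. Then $|\mathcal A|=s+M$, which gives the first claim.

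If $\varphi$ is satisfiable, then $\mathcal A$ is equivalent to $\mathcal U'\uplus\mathcal H$. Indeed, only $\mathcal U'$ can read words that contain $\mathtt e$. Both automata accept all invalid words in $\Sigma^*$, and they agree on valid words by Lemma 3.1. This gives the second claim.

Now let $\varphi$ be unsatisfiable, and let $\mathcal B$ be equivalent to $\mathcal A$. Let $I$ and $F$ be the initial and accepting states of $\mathcal U$. For $j\ge1$, the word $\mathtt e^j$ is accepted iff $j$ is congruent modulo $s$ to a member of $F-I$. This set is nonempty and misses the residue $s_0$.

An accepting run of $\mathcal B$ on a long word $\mathtt e^j$ contains a simple cycle, say of length $\ell$. Then $s$ divides $\ell$, since otherwise repeating the cycle would produce accepted words of all residues. So the cycle has at least $s$ states.

No state of this cycle occurs in an accepting run on a valid word $uv$. If one occurred after $u$, then $\mathcal B$ would accept $u\,\mathtt e^\ell v$. But $\mathcal Z$ cannot read this word, and $\mathcal U'$ treats it like $uv$, which it rejects.

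Deleting the states of the cycle from $\mathcal B$ therefore leaves a separating NFA. By Theorem 4.2, $|\mathcal B|\ge s+M=|\mathcal A|$. ∎

### 5.2 From universality to minimality

Very small target sizes need a different and simpler reduction. It sharpens the use of universality in [8].

**Lemma 5.2.** *Given an NFA $\mathcal C$ with $s\ge1$ states over three letters, one can construct in polynomial time an NFA $\mathcal A$ with $s+2$ states over six letters, with nonempty language, such that the following holds. If $\mathcal C$ is universal, then $\mathrm{opt}(\mathcal A)\le2$. Otherwise $\mathcal A$ is minimal.*

*Proof.* Let $\mathcal C$ have states $0,\dots,s-1$. Add letters $\mathtt d,\mathtt e,\mathtt f$, a further initial state $\iota$, and a state $\top$, which becomes the only accepting state. Add the following transitions.

- $\top$ loops on all letters, and $\iota$ loops on the old letters.
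- $\mathtt d$ leads from $\iota$ and from $0$ to $\top$.
- $\mathtt e$ leads from $\iota$ to $\top$, and from each old state $q$ to $q+1\bmod s$.
- $\mathtt f$ leads from $\iota$ to $0$, and from each accepting state of $\mathcal C$ to $\top$.

If $\mathcal C$ is universal, then $\mathcal A$ accepts exactly the words that contain a new letter, and two states suffice. If $\mathcal C$ rejects $w$, then $0$ is the only state reached by $w\mathtt f$. The pairs $(w\mathtt f\mathtt e^i,\ \mathtt e^{s-i}\mathtt d)$ for $0\le i<s$, together with $(\varepsilon,\mathtt e)$ and $(\mathtt d,\varepsilon)$, then form a fooling set of size $s+2$. ∎

We apply this to a linear-size reduction from 3-colorability; cf. [7].

**Lemma 5.3.** *Given a graph with $N$ vertices, one can construct in polynomial time an NFA over three letters with $\Theta(N)$ states that is universal iff the graph is not 3-colorable.*

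*Proof.* The letters are the colors. States $0,\dots,N+1$ count the length of the input, starting at $0$ and staying at $N+1$. All of them except $N$ are accepting. Add non-accepting states $(x,l)$ for every color $x$ and $l\in[N]$. For every edge $\{i,j\}$ with $i<j$, the letter $x$ leads from $i-1$ to $(x,j-i)$. Every letter leads from $(x,l)$ to $(x,l-1)$ if $l>1$, and $x$ leads from $(x,1)$ to $N+1$. The rejected words are exactly the proper colorings. ∎

### 5.3 Two letters and infinite words

An arbitrary binary encoding of the letters may destroy minimality. The following encoding preserves it, for both kinds of acceptance at once.

**Lemma 5.4.** *Given an NFA $\mathcal A$ over six letters with nonempty language, one can construct in polynomial time an automaton $\widehat{\mathcal A}$ over $\{0,1\}$, with one initial state, such that*
$$|\widehat{\mathcal A}|=19(|\mathcal A|+2)\qquad\text{and}\qquad \mathrm{opt}(\widehat{\mathcal A})=\mathrm{opt}^\omega(\widehat{\mathcal A})=19(\mathrm{opt}(\mathcal A)+2).$$

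*Proof.* Add two end markers, and let $L={\vdash}\,\mathcal L(\mathcal A)\,{\dashv}$. Adding a new initial state $\iota$ and a new accepting state $\top$ gives an NFA $\mathcal A'$ for $L$, with no other initial or accepting states.

Every NFA for $L$ has at least $\mathrm{opt}(\mathcal A)+2$ states. Indeed, a state on an accepting run determines whether zero, one or two markers have been read. All three kinds of states occur, and those of the middle kind form an NFA for $\mathcal L(\mathcal A)$.

Let $\gamma_1,\dots,\gamma_8$ be the letters of $\mathcal A'$. A *frame* is a word $1^9\,0\,b_1\cdots b_8\,0$ of length 19. It *decodes* to the sequence of all $\gamma_i$ with $b_i=1$, in order of increasing $i$. Sequences of frames are decoded frame by frame. Let $z$ be the frame that decodes to the empty word.

A state of $\widehat{\mathcal A}$ consists of a state of $\mathcal A'$ and a position modulo 19. At a fixed position of the frame, the automaton reads only the prescribed bit and keeps the state of $\mathcal A'$. At the position of $b_i$, it keeps this state on $0$ and takes a $\gamma_i$-transition on $1$. The initial state is $(\iota,0)$ and the accepting state is $(\top,0)$.

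Thus $\mathcal L(\widehat{\mathcal A})$ consists of the frame sequences that decode to words of $L$. Since $\top$ has no outgoing transitions in $\mathcal A'$, we have $\mathcal L^\omega(\widehat{\mathcal A})=\mathcal L(\widehat{\mathcal A})\,z^\omega$. Both languages depend only on $L$. Applying the construction to a minimal NFA for $\mathcal L(\mathcal A)$ proves the upper bounds on the two optima.

For the lower bounds, let $\mathcal B$ be an NFA for $\mathcal L(\widehat{\mathcal A})$ or a BA for $\mathcal L^\omega(\widehat{\mathcal A})$. We may assume that every state lies on an accepting run. Then all words that lead to a given state have the same length modulo 19, which we call its *phase*. For an NFA, this holds because all accepted lengths are divisible by 19. For a BA, it holds because every suffix of an accepted word contains $1^9$, and this factor occurs only at the start of a frame.

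Fix a phase $j$, and write $z=z_1z_2$ with $|z_1|=j$. Let $w_i$ be the word $z_2z_1$ with the bit $b_i$ set to 1. Define an NFA $\mathcal B_j$ on the states of phase $j$ as follows.

- Its initial states are those reached by $z_1$.
- Its $\gamma_i$-transitions are given by the paths of $\mathcal B$ on $w_i$.
- Its accepting states are those from which $\mathcal B$ accepts $z_2$ (for an NFA) or $z_2z^\omega$ (for a BA).

The word $z_1w_{i_1}\cdots w_{i_l}z_2$ is a sequence of frames that decodes to $\gamma_{i_1}\cdots\gamma_{i_l}$. Hence $\mathcal B_j$ accepts $L$. So each of the 19 phases has at least $\mathrm{opt}(\mathcal A)+2$ states. ∎

**Remark.** On infinite words, the lower bound uses only that acceptance of a run is independent of its finite prefixes. It therefore also holds if $\mathcal B$ has a parity, Rabin, Streett or Muller condition, on states or on transitions.

## 6. The Complexity of Automata Minimization

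**Definition.** A function $k:\mathbb N\to\mathbb N$ is *admissible* iff it is nondecreasing, is computable in time polynomial in $n$, and satisfies $k(2n)=O(k(n))$ and $76\le k(n)<n$ for all large $n$. In the problem $\mathrm{Gap}(k)$ we are given an automaton with $n$ states over two letters, which is promised to be minimal or to have optimum at most $k(n)$. The task is to decide which case holds.

The upper bound is the standard exhaustive search.

**Lemma 6.1.** *Given an automaton with $n$ states over two letters and a number $k\le n$, one can decide whether its optimum is at most $k$, and if so find a minimal equivalent automaton. This takes time $2^{O(n+k^2)}$ for NFAs and $2^{O(n\log n+k^2)}$ for BAs.*

*Proof.* There are $2^{O(k^2)}$ candidates. Equivalence is tested in time $2^{O(n)}$ by the subset construction, or in time $2^{O(n\log n)}$ by Büchi complementation [18]. ∎

Our main theorem shows that this is almost optimal for every target size, even under the promise.

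**Theorem 6.2.** *Assume ETH, and let $k$ be admissible. Then $\mathrm{Gap}(k)$ cannot be solved in time*
$$2^{\,o\left(n+k(n)^2/\log k(n)\right)},$$
*either for NFAs or for BAs.*

*Proof.* Let $\varphi$ have $m$ clauses, with $m$ large. We construct in polynomial time an instance of $\mathrm{Gap}(k)$ whose answer determines whether $\varphi$ is satisfiable. Its size $n$ will satisfy
$$\sqrt m\le n=O(m)\qquad\text{and}\qquad k(n)=O(\sqrt{m\log m}).\tag{2}$$
Then $n+k(n)^2/\log k(n)=O(m)$, so an algorithm with the stated running time would solve 3-SAT in time $2^{o(m)}$.

Choose $\kappa=\Theta(\sqrt{m\log m})$, with $\kappa\ge\sqrt m$, that bounds the optimum in the satisfiable case of Theorem 5.1 after Lemma 5.4 is applied. This bound does not depend on $\mu$.

The standard reduction turns $\varphi$ into a graph with $\Theta(m)$ vertices that is 3-colorable iff $\varphi$ is satisfiable. Lemmas 5.3, 5.2 and 5.4 then give an automaton with $n_1=\Theta(m)$ states. It is minimal if $\varphi$ is satisfiable, and has optimum at most $19\cdot4=76$ otherwise. There are two cases.

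1. $k(n_1)<\kappa$. Then this automaton is an instance that satisfies (2).

2. $k(n_1)\ge\kappa$. Let $\mu$ be the least number with $k(\mu)\ge\kappa$. For large $m$ we have $\kappa\le\mu\le n_1\le m^2$. Apply Theorem 5.1 with this $\mu$, followed by Lemma 5.4. The resulting automaton has size $n$ with $\mu\le n=O(\mu)$. If $\varphi$ is unsatisfiable, it is minimal. Otherwise its optimum is at most $\kappa\le k(n)$. Finally, admissibility gives $k(n)=O(k(\mu-1))=O(\kappa)$, so (2) holds. ∎

Unless stated otherwise, the following corollaries concern both NFAs and BAs over two letters.

**Corollary 6.3.** *Under ETH, minimality cannot be decided in time $2^{o(n^2/\log n)}$. The optimum cannot be approximated within any constant factor in this time either.*

*Proof.* Take $k(n)=\lceil n/\rho\rceil-1$ for a constant integer $\rho\ge1$. An estimate between the optimum and $\rho$ times the optimum solves $\mathrm{Gap}(k)$, and so does a minimality test. ∎

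**Corollary 6.4.** *Let $0\le\alpha<1/2$ be rational. An equivalent automaton of size at most $n^\alpha$ times the optimum can be found in time $2^{O(n^{2-2\alpha})}$. Under ETH, the optimum cannot even be estimated within this factor in time $2^{o(n^{2-2\alpha}/\log n)}$.*

*Proof.* Use Lemma 6.1 to search up to size $\lfloor n^{1-\alpha}\rfloor$, and return the input if the search fails. For the lower bound, take $k(n)=\lceil n^{1-\alpha}\rceil-1$. ∎

A *reduction procedure* is any algorithm that maps every automaton to an equivalent one.

**Corollary 6.5.** *Some reduction procedure with running time $2^{O(n\log n)}$ returns a minimal automaton whenever the optimum is at most $\sqrt{n\log n}$. Under ETH, every reduction procedure with this running time fails to decrease the size of infinitely many automata whose optimum is at most $\sqrt n\log^2n$.*

*Proof.* The first claim follows from Lemma 6.1. For the second, let $k(n)=\lfloor\sqrt n\log^2n\rfloor$. A procedure with only finitely many failures would solve $\mathrm{Gap}(k)$ on large inputs, since it cannot shrink a minimal automaton. But $k(n)^2/\log k(n)=\Theta(n\log^3n)$. ∎

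This covers every polynomial-time procedure with an oracle for inclusion between automata of size $O(n)$. In particular, it covers the Heavy procedure of [5] with any fixed lookahead, even when it is supplied with the exact direct, backward and fair trace inclusions.

Determinizing the input first does not help either.

**Corollary 6.6.** *Given a deterministic finite automaton with $N$ states over two letters and a number $k$, one can decide in time $2^{O(k^2)}N^{O(1)}$ whether its language has an NFA with $k$ states. Under ETH, this is impossible in time $2^{o(k^2/\log k)}N^{O(1)}$.*

*Proof.* For the upper bound, determinize each candidate and compare it with the input. For the lower bound, take the subset automaton of an NFA with $n$ states, put $k=n-1$, and apply Corollary 6.3. ∎

## 7. Conclusion and Future Work

Under ETH, the cost of minimizing a nondeterministic automaton is essentially the cost of one equivalence test times the number of candidates of the target size. Once the target is well above $\sqrt n$, the second factor dominates, and being content with any smaller automaton does not remove it. Better approximations of trace inclusion can improve reduction in practice, as in [5], but they cannot give a worst-case guarantee in this range.

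A logarithmic gap in the exponent remains. In our reduction, the assignment needs only $O(\sqrt m)$ states, while storing the formula takes $O(\sqrt{m\log m})$. We do not know whether ETH excludes time $2^{o(n^2)}$ for exact minimization. Moreover, the hardest automata constructed here are dense, so the complexity for inputs with $O(n)$ transitions is left open.
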